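\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,amsmath,bm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand\FF{{\mathbb F}}
\newcommand\HH{{\mathbb H}}
\newcommand\LL{{\mathbb L}}
\newcommand\QQ{{\mathbb Q}}
\newcommand\RR{{\mathbb R}}
\renewcommand\SS{{\mathbb S}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\HS{{\mathcal H}^\succ}
\newcommand\cA{{\mathcal A}}
\newcommand\cB{{\mathcal B}}
\newcommand\ba{{\bm a}}
\newcommand\bb{{\bm b}}
\newcommand\bp{{\bm p}}
\newcommand\bq{{\bm q}}
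\newcommand\br{{\bm r}}
\newcommand\bw{{\bm w}}
\newcommand\bx{{\bm x}}
\newcommand\by{{\bm y}}
\newcommand\bz{{\bm z}}
\newcommand\bzero{{\bm 0}}
\newcommand\balpha{{\bm\alpha}}
\newcommand\bmu{{\bm\mu}}
\newcommand\eps{\varepsilon}
\newcommand\hsum{\mathop{\vcenter{\hbox{\Large$\boxplus$}}}\displaylimits}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\sgn}{sgn}

\title{A short proof of halfspace separation over stringent hyperfields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the halfspace separation theorem of Maxwell and Smith for ordered stringent hyperfields.
We apply Gordan's theorem over an ordered field containing an infinitesimal, and then specialise the infinitesimal in one of two ways.
This also removes their genericity assumption when the value group is dense, and we show that it cannot be removed for any other non-trivial value group.
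Independently, we give a direct proof of hemispace separation that is valid over every ordered hyperfield.
\end{abstract}

\section{Introduction}

In a hyperfield, the sum of two elements is allowed to be a set.
These structures go back to Krasner~\cite{Kra}, and Viro~\cite{Vir} proposed them as a foundation for tropical geometry.
They describe what remains of arithmetic when only part of each number is remembered, such as its sign or its leading term.

Loho and V\'egh~\cite{LV} developed convexity over the signed tropical numbers, and proved that the convex hull of a finite set is cut out by open halfspaces.
Loho and Skomra~\cite{LS} added separation theorems for closed halfspaces and hemispaces.
Maxwell and Smith~\cite{MS} then introduced convexity over arbitrary ordered hyperfields.
They extended open halfspace separation to the stringent hyperfields $\SS\rtimes G$ with a dense ordering and, for sufficiently generic points, to $\FF\rtimes G$.
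Here $\SS$ is the sign hyperfield, $\FF$ is an ordered field and $G$ is an ordered abelian group.

The proofs of open halfspace separation in~\cite{LV,MS} rebuild Fourier--Motzkin elimination for inequalities whose coefficients are sets.
In~\cite{MS}, this requires a description of the sets that occur, lemmas for interpolating between them and for splitting them, a projection theorem, and a calculation that reassembles a kernel vector after each step.
Our aim is to replace these by the classical theorem of the alternative.

\subsection{Our results}

Call $G$ \emph{dense} if it is non-trivial and has no least positive element.
In Section~\ref{sec:halfspace} we prove the following.

\begin{theorem*}[\ref{thm:separation}]
Let $\HH$ be $\SS\rtimes G$ or $\FF\rtimes G$, let $T\subseteq\HH^d$ be finite and let $\bp\notin\conv(T)$.
Some open halfspace contains $\conv(T)$ but not $\bp$, provided that
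\begin{itemize}
\item $G$ is dense, or
\item $\HH=\FF\rtimes G$, and $T$ and $\bp$ are sufficiently generic in the sense of~\cite{MS}.
\end{itemize}
\end{theorem*}

A dense ordering on $\SS\rtimes G$ forces $G$ to be dense, so this contains the whole of~\cite[Theorem 7.1]{MS}.
It also covers non-generic points over hyperfields such as $\RR\rtimes\RR$.
Together with the examples in Section~\ref{sec:discrete}, it answers~\cite[Question 7.4]{MS}, which asks whether genericity is needed.

The proof lifts the points to an ordered field, perturbs their coordinates using an infinitesimal $\eps$, and applies Gordan's theorem~\cite{Gor}.
If the result is a separating form, we give $\eps$ a value for which the hyperfield sees the perturbation, and the separation descends.
If the result is a positive dependence, we give $\eps$ a value for which it does not, and the dependence descends.
The same argument serves both families of hyperfields.
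Elimination over $\HH$ appears only in the generic case, whose hypothesis is phrased in terms of it.
We prove all that we use, including Gordan's theorem.

The ingredients have precedents.
Lifting tropical polytopes to ordered fields is due to Develin and Yu~\cite{DY}, and is used in~\cite{LV,LS,MS}; in particular, \cite{LS} obtains closed halfspaces by separating lifts.
Infinitesimals encode strict tropical inequalities in~\cite{AFGKL}.
Seeking one solution for all perturbations of a linear system by duality is familiar from interval analysis~\cite{RK}.
What we add is the use of one infinitesimal with two specialisations.

Section~\ref{sec:hemispace} is independent of Section~\ref{sec:halfspace}.
It gives a direct proof of the other separation theorem in~\cite{MS}, which is proved there for quotients of fields.

\begin{theorem*}[\ref{thm:kakutani}]
Over any ordered hyperfield, two disjoint convex sets lie in complementary hemispaces.
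\end{theorem*}

\section{Background on hyperfields}

We follow the conventions of~\cite{MS}, but write products by juxtaposition and identify singletons with their elements.
A \emph{hyperfield} $\HH$ has a commutative and associative addition $\boxplus$ with values in the non-empty subsets of $\HH$, and a multiplication that makes $\HH\setminus\{0\}$ an abelian group.
We require $0\boxplus a=a$, $0a=0$ and $a(b\boxplus c)=ab\boxplus ac$.
Each $a$ has a unique negative with $0\in a\boxplus -a$, and $a\in b\boxplus c$ is equivalent to $c\in a\boxplus -b$.
Sums of sets are unions of sums of their elements, and operations on $\HH^d$ are coordinatewise.

An \emph{ordering} is a subset $\HH^+$, closed under sums and products, with $\HH=\HH^+\sqcup\{0\}\sqcup-\HH^+$.
We write $a\prec b$ if $b\boxplus -a\subseteq\HH^+$, and call the ordering \emph{dense} if $a\prec b$ implies $a\prec c\prec b$ for some $c$.

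\subsection{Ordered stringent hyperfields}

A hyperfield is \emph{stringent} if $a\boxplus b$ is a singleton whenever $b\neq -a$.
The work of Bowler and Su~\cite{BS} leads, in~\cite{MS}, to two ordered families.
Let $G$ be a totally ordered abelian group and $\FF$ an ordered field.
The non-zero elements of $\FF\rtimes G$ are the pairs $(c,g)$ with $c\in\FF^\times$ and $g\in G$, and those of $\SS\rtimes G$ are the pairs with $c=\pm1$.
We call $g$ the \emph{level}.
Products are given by $(c,g)(c',g')=(cc',g+g')$, and the sum of two elements of different levels is the one of higher level.
On a common level, addition is as follows.
\begin{itemize}
\item In $\FF\rtimes G$, we have $(c,g)\boxplus(c',g)=(c+c',g)$ if $c+c'\neq0$. The set $a\boxplus -a$ consists of $0$ and all elements of lower level than $a$.
\item In $\SS\rtimes G$, we have $a\boxplus a=a$. The set $a\boxplus -a$ consists of $0$, $\pm a$ and all elements of lower level than $a$.
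\end{itemize}

We take $(c,g)$ to be positive when $c>0$.
Nothing is lost by this: any ordering takes this form, for some ordering of $\FF$, after the automorphism $(c,g)\mapsto(\chi(g)c,g)$, where $\chi(g)=\pm1$ is the sign of $(1,g)$.
If $G$ is not dense, then neither is the ordering on $\SS\rtimes G$, as the identity has an immediate predecessor.

In both families, a sum of non-negative elements is a single element.
Distributivity therefore gives
\begin{equation}\label{eq:collect}
a\bx\boxplus b\bx=(a\boxplus b)\bx\qquad\text{for all }a,b\in\HH^+\cup\{0\},\ \bx\in\HH^d .
\end{equation}

\subsection{Convex sets and halfspaces}

A set $S\subseteq\HH^d$ is \emph{convex} if $a\bp\boxplus b\bq\subseteq S$ whenever $\bp,\bq\in S$ and $a,b\in\HH^+$ satisfy $1\in a\boxplus b$.
The smallest convex set containing $T$ is $\conv(T)$.
An affine polynomial $\phi=c_0\boxplus c_1X_1\boxplus\dots\boxplus c_dX_d$ defines the \emph{open halfspace}
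\[
\HS(\phi)=\{\bp\in\HH^d\mid\phi(\bp)\subseteq\HH^+\}.
\]
It is convex, since $\br\in a\bp\boxplus b\bq$ and $1\in a\boxplus b$ give $\phi(\br)\subseteq a\phi(\bp)\boxplus b\phi(\bq)$.

\begin{lemma}\label{lem:hull}
Over $\SS\rtimes G$ or $\FF\rtimes G$, the set $\conv(\bq_1,\dots,\bq_n)$ is the union of the sums $\hsum_j\mu_j\bq_j$ with $\mu_j\in\HH^+\cup\{0\}$ and $\hsum_j\mu_j=1$.
\end{lemma}
\begin{proof}
The union contains each $\bq_j$, and is convex by~\eqref{eq:collect}.
Conversely, discard the terms with $\mu_j=0$.
If $n\geq2$ terms remain, put $\nu=\hsum_{j<n}\mu_j$.
The sum equals $\nu\big(\hsum_{j<n}\nu^{-1}\mu_j\bq_j\big)\boxplus\mu_n\bq_n$ with $\nu\boxplus\mu_n=1$, so it lies in the convex hull by induction.
\end{proof}

\section{Halfspace separation for stringent hyperfields}\label{sec:halfspace}

In this section, $\HH$ is $\SS\rtimes G$ or $\FF\rtimes G$.
We prove the following theorem, leaving the meaning of genericity to Definition~\ref{def:generic}.

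\begin{theorem}\label{thm:separation}
Let $T\subseteq\HH^d$ be finite and $\bp\notin\conv(T)$.
Suppose that $G$ is dense, or that $\HH=\FF\rtimes G$ and $T$ and $\bp$ are sufficiently generic.
Then $\conv(T)\subseteq\HS(\phi)$ and $\bp\notin\HS(\phi)$ for some affine polynomial $\phi$.
\end{theorem}

As in~\cite{LV,MS}, we deduce it from a Farkas lemma.
For a matrix $\cA=(a_{ij})\in\HH^{d\times n}$ with columns $\ba_1,\dots,\ba_n$, put
\begin{align*}
\ker(\cA)&=\Big\{\bmu\in(\HH^+\cup\{0\})^n\setminus\{\bzero\}\ \Big|\ \bzero\in\hsum_j\mu_j\ba_j\Big\},\\
\sep(\cA)&=\Big\{\balpha\in\HH^d\ \Big|\ \hsum_i\alpha_ia_{ij}\subseteq\HH^+\text{ for all }j\Big\}.
\end{align*}
We must show that one of these sets is non-empty.

\subsection{Gordan's theorem and two substitutions}

We first recall the classical alternative with its usual proof.
Let $\cB$ be a finite list of vectors in $\LL^d$, where $\LL$ is an ordered field.
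An \emph{elimination step} scales each vector by a positive element so that its last entry is $1$, $-1$ or $0$.
It then forms a list in $\LL^{d-1}$, consisting of $\bx$ for each vector $(\bx,0)$ and $\bx+\by$ for each pair $(\bx,1),(\by,-1)$.
We say that a vector \emph{survives} if the list is still non-empty after $d$ steps.

\begin{lemma}[Gordan]\label{lem:gordan}
If no vector survives, then some $\balpha\in\LL^d$ has $\balpha\cdot\bb>0$ for all $\bb\in\cB$.
If a vector survives, then $\sum_{\bb\in\cB}\lambda_\bb\bb=\bzero$ for some $\lambda_\bb\geq0$, not all zero.
\end{lemma}
\begin{proof}
If $\balpha'$ is positive on the new list, then $-\balpha'\cdot\bx<\balpha'\cdot\by$ for every pair $(\bx,1),(\by,-1)$.
Choose $\alpha_d$ above all the left sides and below all the right sides; then $(\balpha',\alpha_d)$ is positive on the old list.
This gives the first claim by induction.
For the second, each new vector, padded with a zero, is a non-trivial non-negative combination of old ones.
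\end{proof}

Next we lift $\HH$ to an ordered ring.
If $\HH=\SS\rtimes G$, set $\FF=\QQ$.
Let $\FF[G]$ be the ring of finite sums $\sum c_gt^g$.
The \emph{leading term} is the one with largest exponent, and an element is positive if its leading coefficient is.
Define $\tau\colon\FF[G]\to\HH$ by $\tau(0)=0$, and by sending an element with leading term $ct^g$ to $(c,g)\in\FF\rtimes G$ or to $(\sgn c,g)\in\SS\rtimes G$.
The map $\tau$ is surjective and preserves signs, its fibres are intervals, and
\begin{equation}\label{eq:hom}
\tau(xy)=\tau(x)\tau(y),\qquad\tau(x+y)\in\tau(x)\boxplus\tau(y).
\end{equation}

To adjoin an infinitesimal, order $\Gamma=G\times\ZZ$ lexicographically, identify $G$ with $G\times\{0\}$, and put $\eps=t^{(0,-1)}$.
Then $\FF[\Gamma]$ is the ring of Laurent polynomials in $\eps$ over $\FF[G]$.
We have $t^{-\gamma}<\eps<c$ for all positive $\gamma\in G$ and $c\in\FF$.
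The next lemma says that $\eps$ can be approximated from either side.

\begin{lemma}\label{lem:substitution}
The signs of finitely many given elements of $\FF[\Gamma]$ are preserved by
\begin{enumerate}
\item[(a)] the substitution $\eps\mapsto c$, for all sufficiently small $c\in\FF$ with $0<c<1$;
\item[(b)] the substitution $\eps\mapsto t^{-\gamma}$, for all sufficiently small $\gamma>0$ in $G$, provided that $G$ is dense.
\end{enumerate}
\end{lemma}
\begin{proof}
It suffices to treat one element $f\neq0$.
For (a), write $f=\sum_{g\in G}f_g(\eps)t^g$ and take the largest $g$ with $f_g\neq0$.
The sign of $f$ is that of the coefficient of the lowest power of $\eps$ in $f_g$.
This is also the sign of $f_g(c)$ for small $c>0$.

For (b), the substitution sends the exponent $(g,k)$ to $g+k\gamma$.
It keeps the exponents of $f$ in order once $|k-k'|\gamma<|g-g'|$ for all exponents $(g,k),(g',k')$ of $f$ with $g\neq g'$.
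Such $\gamma$ exist because, in a dense group, every $g>0$ is at least twice some positive element: take the smaller of $h$ and $g-h$, where $0<h<g$.
\end{proof}

\subsection{Farkas lemma for dense value groups}

\begin{theorem}\label{thm:farkas}
If $G$ is dense and $\cA\in\HH^{d\times n}$, then $\ker(\cA)$ or $\sep(\cA)$ is non-empty.
\end{theorem}
\begin{proof}
Define $u\in\FF[\Gamma]$ by the table below.
Each substitution of Lemma~\ref{lem:substitution} sends $u$ to an element $u_0\in\FF[G]$ with $0<u_0<1$.
We call the substitution \emph{visible} if $\tau(u_0)\neq1$ and \emph{invisible} if $\tau(u_0)=1$.
There is one of each kind:
\[
\begin{array}{c|c|c|c}
\HH&u&\text{visible}&\text{invisible}\\\hline
\SS\rtimes G&\eps&\eps\mapsto t^{-\gamma}&\eps\mapsto c\\
\FF\rtimes G&1-\eps&\eps\mapsto c&\eps\mapsto t^{-\gamma}
\end{array}
\]
Choose $\tilde a_{ij}\in\FF[G]$ with $\tau(\tilde a_{ij})=a_{ij}$.
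For $j\in[n]$ and $I\subseteq[d]$, let $\bb_{j,I}$ be the vector $(\tilde a_{1j},\dots,\tilde a_{dj})$ with the entries indexed by $I$ multiplied by $u$.
Apply Lemma~\ref{lem:gordan} to the list $\cB$ of all $\bb_{j,I}$ over the fraction field $\LL$ of $\FF[\Gamma]$, and clear denominators.

\emph{Case 1: no vector survives.}
Then some $\balpha\in\FF[\Gamma]^d$ has $\balpha\cdot\bb_{j,I}>0$ for all $j$ and $I$.
Make a visible substitution that preserves these inequalities, so that now $\balpha\in\FF[G]^d$.
Fix $j$, let $P$ be the sum of the positive terms $\alpha_i\tilde a_{ij}$, and let $-Q$ be the sum of the others.
Taking $I$ to index the positive terms, we get
\[
P>u_0P>Q\geq0 .
\]
As $\tau(u_0P)\neq\tau(P)$ and the fibres of $\tau$ are intervals, $\tau(P)\neq\tau(Q)$.
Hence, by~\eqref{eq:hom} and stringency,
\[
\hsum_i\tau(\alpha_i)a_{ij}=\tau(P)\boxplus-\tau(Q)=\tau(P-Q)\in\HH^+ .
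\]
Thus $\tau(\balpha)\in\sep(\cA)$.

\emph{Case 2: a vector survives.}
Then $\sum\lambda_{j,I}\bb_{j,I}=\bzero$ for some $\lambda_{j,I}\geq0$ in $\FF[\Gamma]$, not all zero.
Make an invisible substitution that preserves the signs of the $\lambda_{j,I}$.
Now $\tau(\bb_{j,I})=\ba_j$, so~\eqref{eq:hom} and~\eqref{eq:collect} give
\[
\bzero\in\hsum_{j,I}\tau(\lambda_{j,I})\ba_j=\hsum_j\mu_j\ba_j,\qquad\text{where }\mu_j=\hsum_I\tau(\lambda_{j,I}).
\]
Thus $\bmu\in\ker(\cA)$.
\end{proof}

\subsection{Generic matrices and the proof of separation}

Elimination steps can also be applied to the columns of $\cA$, with $\boxplus$ in place of $+$, so that entries become subsets of $\HH$.
A step makes sense as long as every entry in the current last row is a singleton.
This is the condition written $J^\bullet=\emptyset$ in~\cite{MS}, and the following is the definition given there.

\begin{definition}\label{def:generic}
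A matrix over $\FF\rtimes G$ is \emph{sufficiently generic} if, for some order of its rows, this condition holds at every step.
A set $T=\{\bq_1,\dots,\bq_n\}$ and a point $\bp$ are \emph{sufficiently generic} if this is true of
\begin{equation}\label{eq:matrix}
\begin{pmatrix}\bq_1&\cdots&\bq_n&-\bp\\1&\cdots&1&-1\end{pmatrix}.
\end{equation}
\end{definition}

\begin{proposition}\label{prop:generic}
If $\cA$ is a sufficiently generic matrix over $\HH=\FF\rtimes G$, then $\ker(\cA)$ or $\sep(\cA)$ is non-empty.
\end{proposition}
\begin{proof}
If $G$ is trivial, this is Lemma~\ref{lem:gordan}.
Otherwise, put the rows in the given order and follow the proof of Theorem~\ref{thm:farkas}.
Case 1 uses only $\eps\mapsto c$, which does not need density.
So we may assume that a vector survives the elimination of $\cB$.

By~\eqref{eq:collect}, each column arising in the elimination of $\cA$ consists of the top entries of a sum $\hsum_j\mu_j\ba_j$, where $\bmu$ is non-negative and non-zero, and where the deleted entries contain $0$.
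It therefore suffices to show that a column survives.
(A non-singleton entry in the very last step would be harmless: it contains $0$, so its $\bmu$ is already in $\ker(\cA)$.)

Let $\HH'=\FF\rtimes\Gamma\supseteq\HH$, and let $\tau'\colon\LL\to\HH'$ be the leading term map, extended to fractions.
It preserves signs and satisfies~\eqref{eq:hom}.
A sum of elements of $\HH$ is a singleton exactly when all terms vanish or the coefficients on the highest level do not cancel.
In that case it is the same singleton in $\HH'$.

We claim that, at every stage, $\tau'$ sends each vector obtained from $\cB$ into some column obtained from $\cA$, its sums being evaluated in $\HH'$.
Initially $\tau'(\bb_{j,I})=\ba_j$, because $\tau'(1-\eps)=1$.
At each step, the last entry of the column is a singleton by genericity, so it equals the image of the last entry of the vector.
The two thus have last entries of the same sign and are scaled by corresponding factors, and~\eqref{eq:hom} carries the claim to the next stage.
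As a vector survives, so does a column.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:separation}]
If $T$ is empty, take $\phi=X_1\boxplus-p_1$.
Otherwise let $\cA$ be the matrix~\eqref{eq:matrix}, and suppose that $\bmu\in\ker(\cA)$.
The last row gives $\mu_{n+1}=\hsum_{j\leq n}\mu_j$, which is positive as $\bmu\neq\bzero$.
After scaling so that $\mu_{n+1}=1$, the other rows give $\bp\in\hsum_{j\leq n}\mu_j\bq_j$.
By Lemma~\ref{lem:hull}, this contradicts $\bp\notin\conv(T)$.

Theorem~\ref{thm:farkas} or Proposition~\ref{prop:generic} now provides $\balpha\in\sep(\cA)$.
The polynomial $\phi=\alpha_1X_1\boxplus\dots\boxplus\alpha_dX_d\boxplus\alpha_{d+1}$ is positive on $T$ and negative at $\bp$.
As $\HS(\phi)$ is convex, it contains $\conv(T)$.
\end{proof}

\subsection{Discrete value groups}\label{sec:discrete}

The proof is complete, and we now show that its hypotheses cannot simply be dropped.

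\begin{example}\label{ex:field}
Let $\HH=\FF\rtimes G$, where $G$ has a least positive element $\gamma$, and put $\delta=(1,-\gamma)\in\HH$.
Consider the points of $\HH^3$
\[
\bq_1=(0,\delta,1),\quad\bq_2=(1,1,0),\quad\bq_3=(-1,-1,0),\quad\bp=(0,0,1).
\]
Suppose that $\bp\in\hsum_j\mu_j\bq_j$ as in Lemma~\ref{lem:hull}.
The third coordinate gives $\mu_1=1$, the first gives $\mu_2=\mu_3$, and the second gives $-\delta\in\mu_2\boxplus-\mu_2$.
So $\mu_2$ has level greater than $-\gamma$, hence at least $0$, and $\mu_1\boxplus\mu_2\boxplus\mu_3\neq1$.
Therefore $\bp\notin\conv(\bq_1,\bq_2,\bq_3)$.

Now let $\phi=c_0\boxplus c_1X_1\boxplus c_2X_2\boxplus c_3X_3$ be positive at all $\bq_j$.
Then
\[
0\notin\phi(\bq_2)\boxplus\phi(\bq_3)=(c_0\boxplus c_0)\boxplus(c_1\boxplus-c_1)\boxplus(c_2\boxplus-c_2).
\]
Thus $c_0\neq0$, and $c_2$ is zero or has level at most that of $c_0$.
It follows that $c_0\boxplus c_2\delta=c_0$, so $\phi(\bp)=\phi(\bq_1)$ is positive.
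No open halfspace separates $\bp$ from the $\bq_j$.
\end{example}

\begin{example}\label{ex:sign}
Let $\HH=\SS\rtimes G$, where $G$ is not dense, and let $\delta$ be the immediate predecessor of $1$ in the total order $\prec$.
Take $T=\{(0,0),(-\delta,0),(1,-1)\}\subseteq\HH^2$ and $\bp=(0,-1)$.
A convex combination containing $\bp$ would need $\mu_3=1$ and $\delta\mu_2=1$.
This is impossible as $\mu_2\preceq1$, so $\bp\notin\conv(T)$.

Let $\phi=c_0\boxplus c_1X_1\boxplus c_2X_2$ be positive on $T$.
The first two points give $0\prec c_0$ and $\delta c_1\prec c_0$, whence $c_1\preceq c_0$.
Since $c_0\boxplus c_1$ contains $c_0$ or $c_1$, the third point gives $c_2\prec c_0$.
So $\phi$ is positive at $\bp$ as well.
\end{example}

Combining these examples with Theorem~\ref{thm:separation}, and noting that every matrix over a field is sufficiently generic, we obtain a classification.

\begin{corollary}\label{cor:classification}
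Let $\HH$ be $\SS\rtimes G$ or $\FF\rtimes G$.
Open halfspace separation holds for all finitely generated convex sets, in all dimensions, if and only if $G$ is dense or $\HH$ is a field.
\end{corollary}

\section{Hemispace separation}\label{sec:hemispace}

A \emph{hemispace} is a convex subset of $\HH^d$ with convex complement.
In~\cite[Theorem 6.3]{MS}, following~\cite{LS}, hemispace separation is derived by lifting the Pasch property to a field and invoking a theorem of Chepoi~\cite{Che}.
We show that the classical maximality argument, which goes back to Kakutani~\cite{Kak}, applies directly to cones over any ordered hyperfield.

\begin{theorem}\label{thm:kakutani}
Let $\HH$ be an ordered hyperfield, and let $A,B\subseteq\HH^d$ be disjoint convex sets.
Then some hemispace contains $A$ and is disjoint from $B$.
\end{theorem}
\begin{proof}
Call a subset of $\HH^{d+1}$ a \emph{cone} if it is closed under sums and positive scaling, and \emph{pointed} if it omits $\bzero$.
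If $C$ and $D$ are pointed cones, then $C\cup D\cup(C\boxplus D)$ is a cone, and it is pointed unless $D$ meets $-C$.

The set $\hat A=\{a(\bp,1)\mid a\in\HH^+,\ \bp\in A\}$ is a pointed cone.
Indeed, dividing an element of $a(\bp,1)\boxplus b(\bq,1)$ by its last entry gives a point $(\br,1)$ with $\br\in A$, by convexity.
The same holds for $\hat B$, which is disjoint from $\hat A$.
So $\hat A$ and $-\hat B$ lie in a common pointed cone, and by Zorn's lemma in a maximal one $C$.
Note that $C\cap-C=\emptyset$.

We claim that every $\bx\neq\bzero$ lies in $C$ or $-C$.
Let $D$ be the union of the sums $a_1\bx\boxplus\dots\boxplus a_k\bx$ with $k\geq1$ and $a_r\in\HH^+$, which is a pointed cone.
If the claim fails for $\bx$, then maximality, applied to $D$ and to $-D$, gives $\by\in D\cap-C$ and $\bz\in D\cap C$.
Write $\by\in\hsum_ra_r\bx$ and $\bz\in\hsum_sa'_s\bx$.
Then $y_i=b_ix_i$ and $z_i=b'_ix_i$ for some $b_i\in\hsum_ra_r$ and $b'_i\in\hsum_sa'_s$.
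The vector $\bw$ with $w_i=b_ib'_ix_i$ lies in both $\hsum_sa'_s\by\subseteq-C$ and $\hsum_ra_r\bz\subseteq C$, a contradiction.

Hence $\{\bp\mid(\bp,1)\in C\}$ and $\{\bp\mid(\bp,1)\in-C\}$ partition $\HH^d$.
They are convex because $C$ and $-C$ are cones, and they contain $A$ and $B$ respectively.
\end{proof}

\section{Further questions}

Theorem~\ref{thm:kakutani} places no condition on the ordered hyperfield, while Corollary~\ref{cor:classification} concerns only the two stringent families.
The proof of Theorem~\ref{thm:farkas} relies on the fibres of $\tau$ being intervals, which fails for general quotients of ordered fields.

\begin{question}
Which non-stringent ordered hyperfields admit open halfspace separation for all finitely generated convex sets?
\end{question}

\end{document}
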